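\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Every 3-manifold admits a pair of solenoids\\ as a non-wandering set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang, Ni and Wang proved that a closed orientable 3-manifold has a diffeomorphism whose non-wandering set is made of Smale solenoids exactly when it is a lens space $L(p,q)$ with $p\ne0$. We settle the corresponding problem for Williams solenoids. Every diffeomorphism of every closed connected 3-manifold is isotopic to one whose non-wandering set consists of two Williams solenoids, an attractor and a repeller. The proof rests on a one-way version of the Reidemeister--Singer theorem.
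\end{abstract}

\section{Introduction}
\label{s:1}

Smale \cite{S1} obtained a hyperbolic attractor by winding a solid torus several times inside itself. Williams \cite{W1,W2} replaced the core circle by a branched 1-manifold, and in this way described the dynamics on one-dimensional expanding attractors. We use his solenoids in the following geometric form. Other background is collected in Section \ref{s:2}.

Let $\Delta$ be the unit disc. A {\em branched handlebody} $N$ of genus $n$ is made of $n+1$ {\em blocks}, each a copy of $\Delta\times[0,1]$. One block is the {\em body}, and its ends are the upper and lower {\em faces}. The other blocks are the {\em handles}. Their $2n$ ends are glued by similarities onto disjoint round discs in the interiors of the faces. The discs $\Delta\times\{t\}$ are the {\em leaves}, where an end of a handle counts as part of the face containing it. Collapsing the leaves gives a map $p:N\to K$ onto a branched 1-manifold, which has two vertices and one edge of length 1 for each block. A smooth embedding $N\to N'$ is {\em leafwise} if it sends leaves into leaves. It then induces an immersion $K\to K'$.

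\begin{definition}
Let $f$ be a diffeomorphism of a 3-manifold $M$, and let $N\subset M$ be a branched handlebody with $f(N)\subset\Int N$. Assume that $f|N$ is leafwise and uniformly contracts the leaves, and that the induced map $g:K\to K$ has these properties:

(W1) $|g'|>1$ everywhere;

(W2) every arc of $K$ is mapped onto $K$ by some iterate of $g$;

(W3) every point has a neighborhood whose image is an arc;

(W4) the vertices have finite orbits.

\noindent Then $\Lambda=\bigcap_{k\ge0}f^k(N)$ is a {\em Williams solenoid attractor} of $f$, with {\em defining handlebody} $N$. A {\em Williams solenoid repeller} is such an attractor of $f^{-1}$.
\end{definition}

\begin{theorem}
\label{t:1}
Let $M$ be a closed connected 3-manifold, orientable or not, and let $\varphi:M\to M$ be any diffeomorphism. Then $\varphi$ is isotopic to a diffeomorphism $f$ whose non-wandering set $\Omega(f)$ is the union of one Williams solenoid attractor and one Williams solenoid repeller.

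Moreover, the topological entropy of $f$ on both solenoids can be made larger than any given number.
\end{theorem}

The topological input is a statement about Heegaard diagrams. We add one curve to each side of a diagram and use it to give a direction to handle slides. We write $D\to D'$ if $D'$ can be reached from $D$ by sliding only forwards in the first handlebody and only backwards in the second. Section \ref{s:2} makes this precise, and defines an invariant $\nu(D)\in\Z/2$ and a stabilization $D[n]$ of genus $n$.

\begin{theorem}
\label{t:2}
Let $D$ and $D'$ be diagrams of a closed connected 3-manifold. Then $D[n]\to D'[n]$ for all sufficiently large $n$ if and only if $\nu(D)=\nu(D')$.
\end{theorem}

\begin{corollary}
The diffeomorphisms $f$ of Theorem \ref{t:1} are $\Omega$-stable. Each isotopy class contains infinitely many of them that are pairwise non-conjugate on their non-wandering sets.
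\end{corollary}

\subsection*{Background of the results}

\subsubsection*{From the realization problem for solenoids}
Gibbons \cite{G} constructed diffeomorphisms of $S^3$ whose non-wandering set is a pair of solenoids. Jiang, Ni and Wang \cite[Theorem 2]{JNW} showed that, among closed orientable 3-manifolds, a non-wandering set made of finitely many Smale solenoids occurs precisely on the lens spaces $L(p,q)$, $p\neq0$; see also Bothe \cite{B}. They expected Williams solenoids to give many further manifolds.

Ma and Yu \cite{MY} confirmed this for manifolds with an alternating Heegaard splitting of genus two. The work closest to ours is that of C.~Wang and Y.~Zhang \cite{WZ}. They classified the alternating and weakly alternating diagrams, and obtained many prism manifolds, the Poincar\'e sphere, the integer surgeries on the figure eight knot, and other families. They also state the general problem, and record a question of S.~Wang about hyperbolic manifolds. The manifolds in \cite{MY,WZ} have Heegaard genus at most two, and the maps constructed are isotopic to the identity. Examples in which the attractor and the repeller lie on surfaces are given in \cite{BGPY}, and the introduction of \cite{P} surveys further ones.

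Theorem \ref{t:1} shows that there is no restriction on the manifold or on the isotopy class. To our knowledge it is new even for the class of the identity. It contrasts with \cite{DPWY}, where oriented attractors derived from expanding maps of closed manifolds are shown to force $M$ to be a rational homology sphere. The number of solenoids has to be two, by the argument of \cite[Lemma 1]{JNW}.

\subsubsection*{From Smale's isotopy theorem}
Smale \cite{S3} proved that every diffeomorphism of a closed manifold is isotopic to an Axiom A diffeomorphism with zero-dimensional non-wandering set. Theorem \ref{t:1} is a one-dimensional counterpart for 3-manifolds. It has only two basic sets, and no periodic sinks or sources.

\subsubsection*{From train tracks and Goeritz groups}
Our folds are a handlebody version of the folds of Stallings \cite{St} used in train track theory \cite{BH}. Eyeglass twists and bubble moves come from the study of Goeritz groups; see Freedman and Scharlemann \cite{FS}. The idea that one isotopy can braid both sides of a splitting at once is that of \cite[Lemma 3]{JNW}, and the last step of our construction follows \cite[Section 2.2]{WZ}. The new ingredient is a large stock of trivial handles, which can be carried anywhere on the Heegaard surface by one-way moves and then used to imitate the forbidden moves.

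\subsection*{Plan of the paper}
Section \ref{s:2} recalls the facts we need and sets up the diagrams. Theorem \ref{t:2} is proved in Section \ref{s:3}, which involves no dynamics. Theorem \ref{t:1} is deduced in Section \ref{s:4}, and the Corollary in Section \ref{s:5}.

\section{Notions and facts used in the proofs}
\label{s:2}

\subsection*{From dynamics}

A point $x$ belongs to $\Omega(f)$ if each neighborhood $U$ of $x$ meets $f^k(U)$ for infinitely many $k>0$. The map $f$ satisfies {\em Axiom A} if $\Omega(f)$ is hyperbolic and is the closure of the periodic points. It is {\em $\Omega$-stable} if $f'|\Omega(f')$ is conjugate to $f|\Omega(f)$ for every $f'$ that is $C^1$-close to $f$.

{\sc The $\Omega$-Stability Theorem} \cite{S2}. An Axiom A diffeomorphism with no cycles among its basic sets is $\Omega$-stable.

We recall why a Williams solenoid $\Lambda$ is a hyperbolic attractor \cite{W1,W2}. The derivative of $f$ is block triangular. It contracts along the leaves and expands in the quotient, so $\Lambda$ is hyperbolic with one-dimensional unstable bundle. The map $x\mapsto(p(f^{-k}x))_{k\ge0}$ conjugates $f|\Lambda$ to the shift on the inverse limit of $g$. By (W2), $f|\Lambda$ is mixing and has dense periodic points.

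\subsection*{From 3-manifold topology}

Handlebodies need not be orientable, and corners are rounded when necessary. A {\em Heegaard splitting} of $M$ is an ordered pair of handlebodies $(H_1,H_2)$ with union $M$ which meet in their common boundary $\Sigma$. A {\em meridian system} of a handlebody consists of the boundaries of disjoint discs that cut it into one ball.

{\sc The Reidemeister--Singer Theorem} \cite{Si,L}. Two Heegaard splittings of a closed connected 3-manifold become ambient isotopic after stabilizations. Two meridian systems of a handlebody are related by isotopies and handle slides.

{\sc The Theorems of Smale and Cerf} \cite{S4,C}. A diffeomorphism of the 2-disc or the 3-ball which is the identity near the boundary is isotopic to the identity relative to the boundary.

It follows, by cutting along meridian discs, that two diffeomorphisms between handlebodies which agree on the boundary are isotopic.

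\subsection*{Markings and diagrams}

A {\em marking} $\cA=(\alpha_1,\dots,\alpha_n;e)$ of a handlebody $H$ is a meridian system together with a further disjoint simple closed curve $e\subset\Sigma=\partial H$, the {\em equator}. Cutting $\Sigma$ along the meridians gives a sphere with $2n$ holes, whose boundary circles are the {\em feet}. The equator divides this surface into two {\em hemispheres}, which are labelled upper and lower. A hemisphere may contain no feet.

Let $a$ be a foot of $\alpha_i$. Let $\gamma\subset\Sigma$ be an embedded arc that starts at $a$, is otherwise disjoint from $\alpha_i$, crosses the other curves transversely, and ends off them. Cut $\Sigma$ along $\alpha_i$ alone and cap its two feet. Let $P$ be the diffeomorphism that pushes the cap of $a$ along $\gamma$. To {\em drag $a$ along $\gamma$} is to replace the curves other than $\alpha_i$ by their images under $P^{-1}$. Thus each strand crossing $\gamma$ is pulled back along $\gamma$ and over the foot. The result is a marking, and the curves keep their names. Four kinds of drag are distinguished.
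\begin{center}
\begin{tabular}{ll}
name & crossings of $\gamma$, in order\\ \hline
{\em flip} & $e$\\
{\em slide} over $\alpha_j$ & $\alpha_j$\\
{\em fold} over $\alpha_j$ & $\alpha_j$, then $e$\\
{\em unfold} over $\alpha_j$ & $e$, then $\alpha_j$
\end{tabular}
\end{center}
Folds and unfolds are inverse to one another. The inverse of a flip is a flip, and that of a slide is a slide. Every drag is a sequence of flips and slides of one foot. The arc of a slide does not separate a hemisphere, so it can be prolonged across $e$. Therefore:
\begin{quote}
$(*)$ A slide is a fold followed by a flip of the same foot. It is also a flip followed by an unfold of the same foot.
\end{quote}
One can also drag, as a whole, a disc in a hemisphere that contains several feet. This amounts to dragging these feet one after another along parallel arcs.

A {\em diagram} $D=(\cA,\cB)$ of $M$ is a Heegaard splitting $(H_1,H_2)$ with mutually transverse markings $\cA=(\alpha_i;e_1)$ of $H_1$ and $\cB=(\beta_i;e_2)$ of $H_2$. We write $D\to D'$ if there is a {\em path} from $D$ to $D'$, that is, a finite sequence of the following moves:
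\begin{itemize}
\item an ambient isotopy of $M$, or an isotopy of one marking in $\Sigma$;
\item a fold of $\cA$;
\item an unfold of $\cB$.
\end{itemize}
Let $D^*$ be $D$ with its two sides exchanged. Then $D\to D'$ if and only if $D'^*\to D^*$. We refer to this as {\em duality}.

Let $w(\cA)\in H_1(\Sigma;\Z/2)$ be the sum of those meridians whose two feet lie in the same hemisphere. Define
$$\nu(D)=\genus(H_1)+w(\cA)\cdot w(\cB)\in\Z/2 .$$

A {\em bubble} is a pair of meridians $\alpha\in\cA$, $\beta\in\cB$ which meet in one point, miss all other meridians, and together meet $e_1\cup e_2$ in at most one point. It is {\em even} if it misses the equators, and {\em odd} otherwise. To {\em delete} it is to destabilize along it. The punctured torus around $\alpha\cup\beta$ is then replaced by a disc, and an equator that entered the torus is joined up across the disc. The converse operation is to {\em insert} a bubble. Up to isotopy, an insertion is specified by a point of $\Sigma$ off the meridians. This point lies off the equators for an even bubble, and on one equator for an odd bubble. No orientation has to be chosen, since the standard unknotted handle is symmetric under reflection in the plane of $\alpha$ and in the plane of $\beta$. We shall often treat bubbles as points.

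A {\em station} is a point $z\in e_1\cap e_2$. Stations can always be created by an isotopy of the equators. In a small disc around $z$ the equators form four {\em half-axes} and bound four {\em quadrants}. A {\em reservoir} at $z$ is a finite set of bubbles inserted in this disc, with at least five even ones in all and at least one in each quadrant. For $\epsilon\in\Z/2$, let $D[z,n,\epsilon]$ denote $D$ with a reservoir at $z$ such that the total genus is $n$ and the number of odd bubbles has parity $\epsilon$.

Finally, $D[n]$ denotes $D$ stabilized to genus $n$ by a reservoir of even bubbles, at a station chosen independently of $n$. By Lemmas \ref{l:3} and \ref{l:4} below, the choices do not affect the statement of Theorem \ref{t:2}.

\section{Proof of Theorem \ref{t:2}}
\label{s:3}

\subsection*{Proof of the ``only if'' part}

Write $w(\cA)=\sum c_i[\alpha_i]$, where $c_i=1$ exactly when the feet of $\alpha_i$ lie in one hemisphere. Fold a foot of $\alpha_i$ over $\alpha_j$. The class $[\alpha_j]$ becomes $[\alpha_j]+[\alpha_i]$. The moving foot changes hemisphere exactly when $c_j=1$, so $c_i$ becomes $c_i+c_j$. Hence $w(\cA)$ is unchanged. The same holds for $w(\cB)$ under unfolds, so $\nu$ is constant along paths.

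An even bubble adds 1 both to the genus and to $w(\cA)\cdot w(\cB)$. An odd bubble adds 1 only to the genus. Thus
\begin{equation}
\label{e:nu}
\nu(D[z,n,\epsilon])=\nu(D)+\epsilon ,
\end{equation}
and the ``only if'' part follows.

\subsection*{Proof of the ``if'' part}

We begin with two kinds of path, from which all the others will be built.

\begin{lemma}
\label{l:1}
Let $\gamma$ be an embedded arc from $q$ to $q'$ in the surface of a diagram $D$. Suppose that $\gamma$ meets $\cA$ in exactly two interior points, crossing first a meridian and then $e_1$. Suppose also that $\gamma$ is disjoint from $\cB$ or is contained in $e_2$. Then there is a path from $D$ with a bubble at $q$ to $D$ with a bubble at $q'$.
\end{lemma}

\begin{proof}
Start with the bubble at $q'$, and carry it back along $\gamma$ by an ambient isotopy that preserves $\cB$. The two strands of $\cA$ crossing $\gamma$ are pushed ahead of the bubble. The same diagram is obtained from the one with the bubble at $q$ by dragging both feet of its $\cA$-meridian along $\gamma$. These two drags are folds.
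\end{proof}

Call a meridian {\em simple} if it meets the other marking in exactly one point, and this point lies on a meridian.

\begin{lemma}
\label{l:2}
Let $\alpha\in\cA$ and $\beta\in\cB$ be disjoint simple meridians of a diagram $(\cA,\cB)$. Let $c$ be an embedded arc from a foot $a$ of $\alpha$ to a foot $b$ of $\beta$, with interior disjoint from both markings. Let $\cA'$ and $\cB'$ be obtained by flipping $a$ and $b$ along arcs $\delta_a$ and $\delta_b$, each of which meets $\alpha\cup c\cup\beta$ only in its initial point. Then
$$(\cA,\cB')\to(\cA',\cB).$$
\end{lemma}

\begin{proof}
Let $\Pi\subset\Sigma$ be a thin pair of pants which contains $c$ and is bounded by $\alpha$, $\beta$ and a third curve $d$. Orient $\Pi$, and form the product of Dehn twists
$$\eta=t_d\,t_\alpha^{-1}t_\beta^{-1}.$$
This is an eyeglass twist in the sense of \cite{FS}.

When the foot $a$ is capped, $\Pi$ becomes an annulus. Up to twists about $\alpha$, the map $\eta$ pushes the cap once around the core $\ell$ of this annulus. So $\eta$ extends over $H_1$, with support near the union of $\Pi$ and a disc bounded by $\alpha$. In the same way it extends over $H_2$, with support near the union of $\Pi$ and a disc bounded by $\beta$. The union of $\Pi$ and these two discs is a disc. Hence the extended map $\eta:M\to M$ is supported in a ball, and is isotopic to the identity.

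The loop $\ell$ leaves $a$ beside $c$, runs once around $\beta$, and returns on the other side of $c$. Since $\beta$ is simple, $\ell$ crosses $\cA$ once, at a meridian other than $\alpha$. Follow $\ell$ by $\delta_a$, and push the junction off the foot. We get an embedded arc that crosses a meridian and then $e_1$. This works for both directions of $\ell$, so both $\eta(\cA')$ and $\eta^{-1}(\cA')$ are folds of $\cA$.

By symmetry, $\eta^{-1}(\cB')$ is a fold of $\cB$. Hence $\cB'$ is a fold of $\eta(\cB)$, that is, $\eta(\cB)$ is an unfold of $\cB'$. We obtain
$$(\cA,\cB')\to(\eta(\cA'),\cB')\to(\eta(\cA'),\eta(\cB))\to(\cA',\cB),$$
where the last move is an ambient isotopy.
\end{proof}

\begin{lemma}
\label{l:3}
For given $D,z,n,\epsilon$, there is a path from any choice of $D[z,n,\epsilon]$ to any other.
\end{lemma}

\begin{proof}
Keep one even bubble fixed in each quadrant, and call these four the {\em residents}.

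{\sc Step 1.} {\em Any other even bubble $U$ can be moved to any quadrant.} Let $(\alpha,\beta)$ be the resident of the quadrant containing $U$. Take an arc from $U$ that passes through this resident parallel to $\beta$, and then crosses $e_1$. It crosses $\alpha$ once and misses $\cB$. By Lemma \ref{l:1}, we can move $U$ across $e_1$. By duality, we can move $U$ across $e_2$, using the resident of the quadrant that it enters.

{\sc Step 2.} {\em Odd bubbles.} Any two half-axes $s_1\subset e_1$ and $s_2\subset e_2$ bound a quadrant $Q$. Let $U$ be a bubble that is even in $Q$ or odd on $s_1$. Its $\cA$-meridian is simple and has a foot $a$ in $Q$. Flipping $a$ across $s_1$ turns an even $U$ into an odd bubble on $s_1$, and an odd $U$ into an even bubble beyond $s_1$. (In the second case the arc of the flip runs beside the $\cB$-meridian of $U$.) The same holds for a second bubble $V$, even in $Q$ or odd on $s_2$, and a foot $b$ of its $\cB$-meridian.

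Join $a$ to $b$ in $Q$ and apply Lemma \ref{l:2}. Along the resulting path both bubbles change their kind. Write $0$ for an even bubble and $s_i$ for an odd bubble on $s_i$. The four possibilities for $U$ and $V$ give
$$(0,0)\to(s_1,s_2),\quad (s_1,s_2)\to(0,0),\quad (s_1,0)\to(0,s_2),\quad (0,s_2)\to(s_1,0).$$
The positions of the even bubbles do not matter, by Step 1.

A reservoir has an even bubble besides the residents. So the last two moves carry an odd bubble to any half-axis. The first two create and remove odd bubbles in pairs. Together with Step 1, this proves the lemma.
\end{proof}

The next lemma is the heart of the argument. A reservoir can advance across the meridians of $\cA$ if it leaves bubbles behind. By duality, such bubbles can be collected again across the meridians of $\cB$.

\begin{lemma}
\label{l:4}
Suppose $D$ and $D'$ differ by an ambient isotopy and isotopies of the markings. Let $z$ and $z'$ be stations of $D$ and $D'$. Then $D[z,n,\epsilon]\to D'[z',n,\epsilon]$ for all large $n$.
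\end{lemma}

\begin{proof}
An isotopy of a marking that is stationary near a station can also be performed with a reservoir at that station. We use this freely.

Suppose first that $D=D'$ and $z\ne z'$. By isotopies of the equators, stationary near $z$ and $z'$, we can arrange that
\begin{quote}
$(**)$ every component of $e_2-\bigcup\alpha_i$ and every component of $e_1-\bigcup\beta_i$ contains a station.
\end{quote}
Indeed, call the components of $\Sigma-\bigcup\alpha_i-\bigcup\beta_i$ {\em regions}. Since the hemispheres are connected, we can push fingers of $e_1$ and of $e_2$ until each equator enters every region. If a component of the intersection of an equator with a region contains no station, push a finger of the other equator across it, inside that region. This creates no new components, so the process ends with $(**)$.

We now move the reservoir along $e_2$, from a station $y$ to the next station $y'$. By Lemma \ref{l:3}, arrange it as follows. There are four residents, which will stay at $y$. The other even bubbles lie in the two quadrants facing $y'$, at least two in each. There is at most one odd bubble, and it lies on $e_2$ between these two quadrants.

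Move all bubbles except the residents along $e_2$, or parallel to it. By $(**)$, the arc from $y$ to $y'$ has at most one crossing with a meridian of $\cA$. If it has none, an isotopy brings the bubbles to the near side of $y'$. If it has one, Lemma \ref{l:1} brings them to the far side of $y'$. In both cases one quadrant on each side of $e_2$ receives at least two even bubbles. In each of these two quadrants, pass one bubble through another and across $e_1$, as in Step 1 of Lemma \ref{l:3}. Now there is a reservoir at $y'$.

At most four bubbles are lost at each step. So for large $n$ we can go once around $e_2$ and then on to $z'$. We reach a diagram $G$ that has a reservoir at $z'$, and exactly one even bubble in each quadrant of every other station. Thus $D[z,n,\epsilon]\to G$.

Apply the same procedure to $D^*$, starting at $z'$ and going once around $e_1$. Using Lemma \ref{l:3} at the end, we get $D[z',n,\epsilon]^*\to G^*$. By duality $G\to D[z',n,\epsilon]$, which settles this case.

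In general we may assume, after an ambient isotopy, that $D=(\cA,\cB)$ and $D'=(\psi_1(\cA),\cB)$, where $\psi_t$ is an isotopy of $\Sigma$ starting at the identity. By sliding along the equators we may assume $z'\ne z$ and $z'\neq\psi_1(z)$. By general position, the path $\psi_t^{-1}(z')$ then misses $z$. Isotopy extension gives an isotopy $\chi_t$, starting at the identity, which is the identity near $z$ and equals $\psi_t^{-1}$ near $z'$. Put $D''=(\chi_1^{-1}(\cA),\cB)$, made transverse away from $z$ and $z'$. The isotopy $\chi_t^{-1}$ of the first marking leads from $D$ to $D''$ and is stationary near $z$. The isotopy $\psi_t\chi_t$ leads from $D''$ to $D'$ and is stationary near $z'$. It remains to apply the first case to $D''$.
\end{proof}

Write $D\Rightarrow D'$ if $D'$ is obtained from $D$ by finitely many paths, insertions of bubbles and deletions of bubbles. This relation also satisfies duality.

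\begin{lemma}
\label{l:5}
Suppose $D\Rightarrow D'$, and let $z,z'$ be stations of $D,D'$. Then there is $\kappa\in\Z/2$ such that $D[z,n,\epsilon]\to D'[z',n,\epsilon+\kappa]$ for both values of $\epsilon$ and all large $n$.
\end{lemma}

\begin{proof}
It is enough to treat one move. By Lemma \ref{l:4}, we may isotope the markings and choose the stations as we like. For a fold or an unfold, choose a station off its arc, and perform the same move with the reservoir present.

Suppose $D'$ is $D$ with a bubble inserted at $q$. Push fingers of the equators so that $q$ lies in a quadrant, or on a half-axis, of a station $y$. Then $D'[y,n,\epsilon]$ is one of the choices of $D[y,n,\epsilon+\kappa]$, where $\kappa$ is the parity of the bubble. Lemma \ref{l:3} gives paths in both directions, and this covers insertion and deletion.
\end{proof}

\begin{lemma}
\label{l:6}
$D\Rightarrow D'$ for any two diagrams $D,D'$ of $M$.
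\end{lemma}

\begin{proof}
Call an operation {\em available} if it takes every diagram $G$ to which it applies to a diagram $G'$ with $G\Rightarrow G'$.

{\sc Step 1.} {\em Any drag of a foot $b$ of a simple meridian $\beta\in\cB$ is available.} Such drags change neither $\beta$ nor $\cA$, so $\beta$ stays simple. By $(*)$ it suffices to treat flips. As flips are inverse to flips, it suffices to show $(\cA,\cB')\Rightarrow(\cA,\cB)$ when $\cB'$ is obtained from $\cB$ by flipping $b$ along an arc $\delta_b$.

Insert an even bubble $(\alpha_0,\beta_0)$ next to $b$, away from $\delta_b$. Join a foot $a$ of $\alpha_0$ to $b$ by a short arc $c$. The curves $\beta$ and $\beta_0$ miss $e_1$, and each appears in a hemisphere of $\cA$ as an arc joining the two feet of one meridian. If these four feet are shrunk to points, $\beta\cup c\cup\beta_0$ becomes a tree. So it does not separate the hemisphere, and there is a flip of $a$ along an arc $\delta_a$ avoiding $\beta\cup c\cup\beta_0$.

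Lemma \ref{l:2} now undoes the flip of $b$ and performs the flip of $a$. Afterwards $e_1$ crosses $\beta_0$ once, so $(\alpha_0,\beta_0)$ is an odd bubble. Delete it and retract the finger of $e_1$. The result is $(\cA,\cB)$.

{\sc Step 2.} {\em All flips are available.} By duality, consider a flip of a foot $a$ of $\cA$ along an arc $\gamma$. Insert an even bubble $(\alpha_0,\beta_0)$ at a point of $\gamma$ before its crossing with $e_1$. Reroute $\gamma$ through this bubble parallel to $\beta_0$. The new arc crosses $\alpha_0$ and then $e_1$, so we may fold $a$ along it.

This fold changes $\alpha_0$ into a curve $\alpha_0'$ and gives $e_1$ a finger. It changes nothing near $\beta_0$, so $\beta_0$ is still simple. Cut at its intersection with $\beta_0$, the curve $\alpha_0'$ is an arc joining the two feet of $\beta_0$. By Step 1, drag one of these feet along $\alpha_0'$ past all its crossings with $\cB$. After an isotopy, $\alpha_0'$ meets no curve of the second marking except $\beta_0$. Hence $(\alpha_0',\beta_0)$ is an even bubble.

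Delete this bubble by compressing along the disc bounded by $\beta_0$. We return to the original splitting. After the compression, the drag of the foot of $\beta_0$ is just an isotopy of $\cB$. The original meridians of $\cA$ have not changed, and $e_1$ has been pulled along $\gamma$ over $a$. This is the required flip.

{\sc Step 3.} By Step 2 and $(*)$, all slides are available on both sides, and hence so are all drags. By the Reidemeister--Singer Theorem, after inserting even bubbles we may assume that $D$ and $D'$ have the same splitting. After some drags they also have the same meridians. Cap all the feet of one side to get a sphere. Any two circles in a sphere, each with a chosen upper side, are isotopic. A generic isotopy crosses the caps one at a time, and each crossing is a flip. So the equators can be matched as well.
\end{proof}

Now suppose $\nu(D)=\nu(D')$. Lemmas \ref{l:6} and \ref{l:5} give $D[z,n,0]\to D'[z',n,\kappa]$ for all large $n$. By \eqref{e:nu} and the invariance of $\nu$, we have $\kappa=0$. With Lemma \ref{l:3}, this completes the proof of Theorem \ref{t:2}.

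\section{Proof of Theorem \ref{t:1}}
\label{s:4}

\subsection*{From folds to solenoids}

A {\em model} of a marking $\cA$ of $H$ is a branched handlebody $N\subset\Int H$ with the following properties. The closure of $H-N$ is a collar. Through this collar, the boundaries of the middle leaves of the handles and of the body are parallel to the meridians and to the equator. The upper face corresponds to the upper hemisphere. Every marking has a model, because its curves bound disjoint discs in $H$.

Under a leafwise embedding $N\to N'$, each block of $N$ determines an immersed path in $K'$. We say that the block {\em runs through} a handle of $N'$ if this path traverses the whole edge of that handle.

\begin{lemma}
\label{l:7}
Let $N$ and $N'$ be models of markings $\cA$ and $\cA'$ of $H$.

{\rm(a)} If $\cA'$ is isotopic to $\cA$, the inclusion of $N$ is isotopic in $\Int H$ to a leafwise diffeomorphism $N\to N'$ that matches corresponding blocks.

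{\rm(b)} If $\cA'$ is obtained by folding a foot of $\alpha_i$ over $\alpha_k$, the inclusion of $N$ is isotopic in $\Int H$ to a leafwise embedding $N\to N'$ under which every handle runs through the handle of the same name, and the $i$-th handle also runs through the $k$-th.
\end{lemma}

\begin{proof}
(a) Using the collars, isotope the inclusion to a diffeomorphism $N\to N'$ that matches the lateral annuli of the blocks circle by circle. Extend its restriction to $\partial N$ over the end discs of the handles. Then extend it over each block, preserving the leaves; this is possible by Smale's theorem. The new diffeomorphism has the same boundary values as the old one, so the two are isotopic.

(b) By (a), we may choose $N'$ conveniently. Let $N_0$ be $N$ without its $i$-th handle, and let $a,\bar a$ be the attaching discs of that handle, $a$ being the one that moves. Draw the arc $\gamma$ of the fold on $\partial N_0$. We may take it to consist of five pieces:
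\begin{enumerate}
\item an arc in a face, from $a$ to an end of the $k$-th handle;
\item an arc along the side of that handle, transverse to the leaves;
\item an arc in a face, from the other end of that handle to the rim;
\item an arc along the side of the body, transverse to the leaves;
\item a short arc in the opposite face, ending in a disc $a'$.
\end{enumerate}
Moving the end of the $i$-th handle along $\gamma$ to $a'$ turns $N$ into a model $N'$ of $\cA'$.

Shrink $N_0$ leafwise to a slightly smaller copy $N_0^-\subset\Int N_0$, so that the region between them is a collar. Prolong the $i$-th handle of $N'$ by two thin tubes in this collar. One goes straight from $\bar a$ to its copy on $N_0^-$. The other lies over $\gamma$, and joins the copy of $a$ on $N_0^-$ to $a'$. Then $N_0^-$ together with the prolonged handle is the image of an embedding $N\to N'$.

If the second tube crosses the collar monotonically, this embedding is isotopic to the inclusion of $N$: replace $\gamma$ by shorter and shorter initial segments. Since $\gamma$ is embedded, we can change the depth of the tube in the collar arbitrarily without changing the isotopy class. Starting from $N_0^-$, let the tube move away from $N_0^-$ over pieces 1 and 5, and towards $N_0^-$ over piece 3. Over a face, the depth in the collar is the coordinate transverse to the leaves. So the core of the tube can be taken transverse to the leaves along its whole length. We take the cross-sections of the tube to be small discs in leaves, keeping its framing. The embedding is now leafwise, and it has the stated properties.
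\end{proof}

Call an immersed path in $K$ {\em full} if it traverses the edge of every handle. If the genus is at least 2, a full path also traverses the edge of the body, and so has length at least 3.

\begin{lemma}
\label{l:8}
Let $N$ have genus at least 2, and let $j:N\to N$ be a leafwise embedding. Suppose the path of each block contains $r\ge3$ full subpaths with disjoint interiors. Then $j$ is isotopic to a leafwise embedding $h:N\to\Int N$ which uniformly contracts the leaves, and whose induced map $g$ satisfies {\rm(W1)--(W4)} and has entropy at least $\log r$.
\end{lemma}

\begin{proof}
Let $g_0:K\to K$ be induced by $j$. Let $\tau$ be the edge of the body, and let $x_0$ be the midpoint of the edge of the first handle. Using the first and last full subpaths of $g_0|\tau$, choose an interval $\tau'\subset\Int\tau$ such that $g_0|\tau'$ is full and sends both endpoints to $x_0$.

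Let $\sigma:K\to K$ be an immersion that shrinks $\tau$ onto $\tau'$, and maps every other edge onto itself prolonged at both ends as far as $\tau'$. Put $g=g_0\sigma$. Then $g$ maps every edge along a full path, and sends both vertices to $x_0$. The path of the first handle passes through $x_0$ at a place with a full subpath on either side. So we can choose the parametrization of $\sigma$ such that $g(x_0)=x_0$, $|g'|\ge2$ everywhere, and $|g'|=2$ near the vertices.

Now (W1) and (W4) are clear. (W3) holds because $g$ is an immersion that sends the vertices into the interior of an edge. The iterates of an arc double in length until they traverse an edge, and every edge is mapped onto $K$. This gives (W2). The edge of the first handle contains $r$ disjoint intervals that are each mapped onto it, so the entropy is at least $\log r$.

For small $\lambda>0$ we define a leafwise embedding $s:N\to\Int N$ over $\sigma$. On the body, and on the part of each handle that $\sigma$ keeps in its own edge, put $s(u,t)=(\lambda u,\sigma(t))$. Consider an end of a handle, attached by a similarity $\iota$ to a disc $a$ with center $o$. On the part next to this end that $\sigma$ sends into $\tau$, put
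$$s(u,t)=\bigl(\mu\,o+\lambda(\iota(u)-o),\ \sigma(t)\bigr).$$
Here $\mu\in[\lambda,1]$ is a smooth function of $\sigma(t)$, the same for all ends, equal to 1 near the faces and to $\lambda$ near $\tau'$. The cross-section of this tube lies in $\mu a$, so different tubes are disjoint. Hence $s$ is an embedding. It is isotopic to the identity: deform $\lambda$ and $\mu$ to 1, and then $\sigma$ to the identity. Its derivative along the leaves is $O(\lambda)$. So $h=js$ has the required properties when $\lambda$ is small.
\end{proof}

\subsection*{Choice of the splitting}

Take any Heegaard splitting of $M$, with meridian systems. As equators take two small circles that cross each other, and let the small discs they bound be the lower hemispheres. Call this diagram $D$, and fix a station $z$. Denote its quadrants by $Q_{\pm\pm}$. The two signs record the hemispheres of $\cA$ and of $\cB$, with $+$ for upper.

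Let $E=D[n]$, with one bubble in each of $Q_{+-},Q_{-+},Q_{--}$ and all the others in $Q_{++}$. This description is symmetric in the two sides. We shall apply Theorem \ref{t:2} to finitely many pairs of diagrams, none of which depends on $n$, and we fix $n\ge3$ large enough for all of them. From now on $(H_1,H_2)$ is the splitting of $E=(\cA,\cB)$, and $N_1,N_2$ are models of $\cA,\cB$.

Call $(F,j_1,j_2)$ an {\em admissible triple} if:
\begin{itemize}
\item $F$ is a diffeomorphism of $M$ that preserves $H_1$ and $H_2$;
\item $j_1:N_1\to N_1$ is a leafwise embedding, isotopic to $F|N_1$ in $\Int H_1$;
\item $j_2:N_2\to N_2$ is a leafwise embedding, isotopic to $F^{-1}|N_2$ in $\Int H_2$;
\item for each of $j_1,j_2$ there is a permutation $\pi$ of the handles such that every handle $l$ runs through $\pi(l)$.
\end{itemize}
Admissible triples are closed under the product
$$(F',j_1',j_2')\,(F,j_1,j_2)=(F'F,\ j_1'j_1,\ j_2j_2').$$

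A path from $\psi(E)$ to $E$, where $\psi$ is a diffeomorphism of $M$, gives an admissible triple with $F$ isotopic to $\psi$. Indeed, the moves commute with diffeomorphisms, so all ambient isotopies in the path can be performed first. They change $\psi$ into a diffeomorphism $F$ preserving $H_1$ and $H_2$. The rest of the path changes $F(\cA)$ into $\cA$ by folds and isotopies, and $F(\cB)$ into $\cB$ by unfolds and isotopies. Reversing the second sequence and applying $F^{-1}$, we see that $F^{-1}(\cB)$ is changed into $\cB$ by folds and isotopies. Now apply Lemma \ref{l:7} repeatedly, starting with the models $F(N_1)$ and $F^{-1}(N_2)$.

Since $\nu(\varphi(D))=\nu(D)$, Theorem \ref{t:2} gives a path from $\varphi(E)=\varphi(D)[n]$ to $E$. So there is an admissible triple $T$ whose diffeomorphism is isotopic to $\varphi$. Expansion will be supplied by the following lemma.

\begin{lemma}
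\label{l:9}
There is an admissible triple $T_1=(F,j_1,j_2)$ with $F$ isotopic to the identity such that, under $j_1$, every block runs through every handle.
\end{lemma}

\begin{proof}
All triples in this proof come from paths $E\to E$.

{\sc Step 1.} {\em There is a triple in which every handle of $N_1$ runs through every handle.} Let $D^+$ be $D$ with two even bubbles in $Q_{++}$. All feet of its first marking lie in the upper hemisphere. So for each ordered pair of distinct meridians of this marking, we can fix a fold of the first over the second. This gives finitely many diagrams $G$, all with $\nu(G)=\nu(D)$. By Theorem \ref{t:2}, $G[n]\to E$ for each of them.

Let $\alpha_i\ne\alpha_k$ be meridians of $E$. By Step 1 of Lemma \ref{l:3}, rearrange the bubbles so that $E$ becomes $D^+[n]$, with $\alpha_i$ and $\alpha_k$ belonging to $D^+$. (If one of them belongs to a resident, first send another bubble to take its place.) Fold $\alpha_i$ over $\alpha_k$ in the fixed way, and return to $E$. By Lemma \ref{l:7}, we get a triple $T_{ik}$ and a permutation $\pi$ such that each handle $l$ of $N_1$ runs through $\pi(l)$, and the handle $i$ also runs through $\pi(k)$.

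Suppose that, in some triple, the set $I$ of handles through which a given handle runs is not the set of all handles. Choose $i\in I$ and $k\notin I$, and multiply on the left by $T_{ik}$. The new set contains $\pi(I)\cup\{\pi(k)\}$, so it is larger. The corresponding sets for the other handles do not decrease in size. After finitely many such products we have the required triple.

{\sc Step 2.} {\em There is a triple in which the body of $N_1$ runs through a handle.} The lower hemisphere of $\cA$ contains only the four feet of two bubbles. Let $X$ be a disc in its interior that contains these two bubbles.

Move two spare bubbles from $Q_{++}$ to $Q_{-+}$, and a third through $Q_{+-}$ to $Q_{--}$. By Step 1 of Lemma \ref{l:3}, this uses only the residents of $Q_{++}$ and $Q_{+-}$, so it can be done away from $X$. Let $W$ be one of the two new bubbles in $Q_{-+}$. We have reached $D'[n]$, where $D'$ consists of $D$, the two bubbles in $X$, and $W$. The remaining bubbles form a reservoir in a smaller disc around $z$.

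Next drag the whole disc $X$, away from this reservoir, along an arc that crosses the $\cA$-meridian of $W$ and then $e_1$. This is a sequence of four folds. It leads to $D''[n]$, where $D''$ is independent of $n$ and $\nu(D'')=\nu(D)$. Return to $E$ by Theorem \ref{t:2}.

We realize the part of this path from $E$ to $D''[n]$ by a particular leafwise embedding. Let $N_0$ be $N_1$ without the two handles attached in $X$. Let $Y$ be a cylinder $\Delta\times[0,1]$, the {\em stalk}, with these two handles attached to one end. Attach its other end to the lower face of $N_0$ along $X$. No other handle is attached to that face. So, by narrowing and lengthening the body, we can isotope $N_1$ leafwise into $N_0\cup Y$ in such a way that its body runs along the whole stalk.

The construction in Lemma \ref{l:7}(b) applies with $Y$ present. For the folds made away from $X$, we prolong the stalk by a straight tube across the collar. For the drag of $X$, we treat the attaching disc of the stalk as the moving disc $a$. This prolongs the stalk by a tube that runs through the handle of $W$. Finally we push the stalk of $Y$ leafwise into the body, and so arrive in a model of the first marking of $D''[n]$. Under the composite embedding, the body of $N_1$ runs through the handle of $W$, and each handle runs through the handle of the same name. For the rest of the path, and for $j_2$, we use Lemma \ref{l:7} as before.

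Let $T_1$ be the triple of Step 2, multiplied on the left by the triple of Step~1.
\end{proof}

By duality there is also an admissible triple $T_2$, with diffeomorphism isotopic to the identity, in which every block of $N_2$ runs through every handle of $N_2$. For $m\ge2$ put
$$(F,j_1,j_2)=T_2^{\,m}\,T\,T_1^{\,m}.$$
Then $F$ is isotopic to $\varphi$. Under the first embedding of $T_1^m$, the path of each block contains $n^{m-1}$ full subpaths with disjoint interiors. The later factors of $j_1$ take full paths to full paths, by the last condition on admissible triples. The same reasoning applies to $j_2$, in which the factor coming from $T_2^m$ acts first. So Lemma \ref{l:8} applies to $j_1$ and $j_2$ with $r=n^{m-1}$. Let $h_i:N_i\to\Int N_i$ be the resulting embeddings.

\subsection*{Construction of $f$}

By isotopy extension, there are diffeomorphisms $\xi_i$, supported in $\Int H_i$ and isotopic to the identity, such that $\xi_1F|N_1=h_1$ and $\xi_2F^{-1}|N_2=h_2$. Put $F'=\xi_1F\xi_2^{-1}$. It preserves $H_1$ and $H_2$, and
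$$F'|N_1=h_1,\qquad F'^{-1}|N_2=h_2 .$$

The closure of $H_i-N_i$ is a collar, and $h_i(N_i)\subset\Int N_i$. So for $i=1,2$ there is a diffeomorphism $\rho_i$ of $M$, isotopic to the identity, which fixes $h_i(N_i)\cup N_{3-i}$ pointwise and satisfies $\rho_i(H_i)\subset\Int N_i$. Define
$$f=\rho_1F'\rho_2^{-1}.$$
Then $f$ is isotopic to $\varphi$, and $f|N_1=h_1$, $f^{-1}|N_2=h_2$. Hence
$$\Lambda_1=\bigcap_{k\ge0}f^k(N_1),\qquad \Lambda_2=\bigcap_{k\ge0}f^{-k}(N_2)$$
are a Williams solenoid attractor and a Williams solenoid repeller. Both lie in $\Omega(f)$. The entropy on each is at least $(m-1)\log n$, and $m$ is arbitrary.

If $x\notin N_2$, then $\rho_2^{-1}(x)\in H_1$, so $f(x)\in\Int N_1$. Thus every orbit outside $\Lambda_2$ enters $\Int N_1$. A point of $\Int N_1-\Lambda_1$ has a neighborhood $U\subset N_1-f^k(N_1)$ for some $k$. Then $f^l(U)\cap U=\emptyset$ for all $l\ge k$, so this point is wandering. Since $\Omega(f)$ is invariant, we conclude that $\Omega(f)=\Lambda_1\cup\Lambda_2$. Theorem \ref{t:1} is proved.

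\section{Proof of the Corollary}
\label{s:5}

The sets $\Lambda_1$ and $\Lambda_2$ are hyperbolic and mixing, with dense periodic points. So $f$ satisfies Axiom A, and they are its basic sets. As $\Lambda_1$ is an attractor and $\Lambda_2$ is a repeller,
$$W^u(\Lambda_1)=\Lambda_1,\qquad W^s(\Lambda_2)=\Lambda_2 .$$
Every wandering orbit therefore goes from $\Lambda_2$ to $\Lambda_1$, and there is no cycle. By the $\Omega$-Stability Theorem, $f$ is $\Omega$-stable.

The entropy of $f|\Omega(f)$ is finite and is a conjugacy invariant. By Theorem \ref{t:1} it takes arbitrarily large values in each isotopy class. This gives infinitely many conjugacy classes, and the Corollary follows.

\begin{remark}
The genus of the defining handlebodies depends on $M$ and $\varphi$. Our proof works for every sufficiently large genus, but it does not determine the least possible one. We make no claim about structural stability. It fails for the examples of \cite{JNW}, and \cite{P} discusses what is known for other one-dimensional attractor--repeller pairs.
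\end{remark}

\end{document}
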